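\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Pur}{\mathrm{P}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ball}[2]{\mathcal{B}^{#1}(#2)}
\newcommand{\dmax}[2]{\mathrm{D}_{\max}(#1\|#2)}
\newcommand{\dheps}[3]{\mathrm{D}_{\mathrm{H}}^{#3}(#1\|#2)}

\title{A short proof of one-shot achievability\\ for quantum state redistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anshu, Jain and Warsi bounded the one-shot communication cost of quantum state
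redistribution by half the difference of a max-relative entropy and a hypothesis
testing relative entropy. We give an elementary proof of their theorem, with the
same communication and a slightly smaller error. Alice and Bob test a list of
shared entangled pairs from opposite ends, and the amplitude with which they stop
at the same pair is computed exactly by a telescoping product. The proof needs no
convex-split lemma, pretty good measurement or quantum union bound.
\end{abstract}

\section{Introduction}

A basic question of quantum information theory is how many qubits must be sent
to move a register from one party to another while preserving its correlations
with everything else. In \textit{quantum state merging} \cite{HOW07}, the receiver
has side information about this register. In \textit{quantum state
redistribution} \cite{DY08}, the sender has side information too: a pure state
$\ket{\Phi}_{RABC}$ is given, Alice holds $AC$, Bob holds $B$, and $C$ must reach
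Bob with no help from the holder of $R$.

One-shot bounds for this task were obtained by decoupling in \cite{BCT16,DHO16}.
Anshu, Jain and Warsi \cite{AJW18} improved on them with a protocol in two stages.
Alice's encoder comes from the convex-split lemma \cite{ADJ17} and Uhlmann's
theorem. Bob's decoder is a coherent form of position-based decoding \cite{AJW19},
analysed with the Hayashi--Nagaoka inequality \cite{HN03}. Their protocol is a
subroutine of the later bound in \cite{ABJNT21}. Both of its ingredients have since
received simpler or sharper analyses, the first in \cite{Gour25a,CGHHL25,Wilde26}
and the second in \cite{KMW19,Cheng23,Gour25b}. As far as we know, every existing
proof of the theorem of \cite{AJW18} still rests on a covering lemma for Alice and
a separate decoding lemma for Bob.

{\bf Our results:} We prove the main theorem of \cite{AJW18} in full
(Theorem~\ref{thm:main}), using neither lemma. Both parties' operations are
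explicit, and one identity, Equation~\ref{eq:W}, describes their joint effect. The
outside results we use are superdense coding and Uhlmann's theorem, the latter
only to pass between a state and its smoothed versions.

{\bf Techniques:} From \cite{ADJ17,AJW18} we keep the layout of the protocol: the
parties share many copies of an entangled pair, Alice selects one, and she tells
Bob only the block in which it lies. Obtaining a second bound by reversing the
protocol is also their idea in this setting, and goes back to \cite{DY08}.

Alice selects her pair by rejection sampling, as in \cite{JRS05}. Her measurements
are weak, so that a rejection causes little disturbance. Kundu and Lalonde
\cite{KL26} used such damping, with a fixed strength, for remote state
preparation. Bob tests the pairs of the block one at a time, as in \cite{KMW19}.
We analyse his tests through an amplitude rather than a probability, following
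Lloyd, Giovannetti and Maccone \cite{LGM11}.

We add two ideas that we have not seen elsewhere. Alice's measurements grow in
strength at a rate that makes her rejection amplitudes telescope. And the two
parties scan in opposite directions, so that the pair at which they meet is the
only one that both of them touch. The amplitude of the whole protocol then factors
over the pairs.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelims} fixes notation and records four standard facts.
Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:compare}
compares the argument with earlier ones.

\section{Preliminaries}
\label{sec:prelims}

Hilbert spaces are finite dimensional, states have unit trace, and logarithms are
in base $2$. The dimension of a register $A$ is $|A|$. We write $\psi$ for
$\ket{\psi}\bra{\psi}$, indicate marginals by subscripts, and omit tensor factors
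of the identity $\id$. The positive semi-definite order is $\preceq$. A
\textit{contraction} is a linear map $E$ with $E^\dagger E\preceq\id$; its adjoint
is again a contraction. A \textit{test} is an operator $G$ with
$0\preceq G\preceq\id$.

\begin{definition}
Let $\rho,\sigma$ be states on the same register and let $\eps\in(0,1)$.
\begin{enumerate}
\item {\bf Fidelity and purified distance:}
$\F(\rho,\sigma):=\|\sqrt{\rho}\sqrt{\sigma}\|_1$ and
$\Pur(\rho,\sigma):=\sqrt{1-\F^2(\rho,\sigma)}$.
\item {\bf $\eps$-ball:} $\ball{\eps}{\rho}$ is the set of states $\rho'$ with
$\Pur(\rho,\rho')\le\eps$.
\item {\bf Max-relative entropy:}
$\dmax{\rho}{\sigma}:=\log\min\{\lambda:\rho\preceq\lambda\sigma\}$, defined when
$\supp(\rho)\subseteq\supp(\sigma)$. Infima involving this quantity range over the
arguments for which it is defined.
\item {\bf Hypothesis testing relative entropy:} $\dheps{\rho}{\sigma}{\eps}$ is
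the supremum of $-\log\Tr(\Pi\sigma)$ over tests $\Pi$ with
$\Tr(\Pi\rho)\ge1-\eps$.
\end{enumerate}
\end{definition}

\begin{fact}[Uhlmann's theorem, \cite{Uhl76}]
\label{fact:uhlmann}
Let $\ket{\Phi}_{SA}$ be a pure state with $|A|\ge|S|$. Every state $\rho_S$ has a
purification $\ket{\psi}_{SA}$ with $|\langle\psi|\Phi\rangle|=\F(\rho_S,\Phi_S)$.
\end{fact}

\begin{fact}[Superdense coding, \cite{BW92}]
\label{fact:dense}
Let $\ket{\omega}_{MM'}$ consist of $q$ EPR pairs, and let $U_1,\ldots,U_{4^q}$ be
the Pauli operators on $M$. The vectors $\ket{\omega_\ell}:=U_\ell\ket{\omega}$ are
orthonormal.
\end{fact}

\begin{fact}[One test on two close states]
\label{fact:close}
If $G$ is a test, then
$\sqrt{\Tr(G\rho)}\le\sqrt{\Tr(G\rho')}+\Pur(\rho,\rho')$.
\end{fact}
\begin{proof}
Fact~\ref{fact:uhlmann} gives purifications with $\ket{\rho}=c\ket{\rho'}+\ket{w}$,
where $|c|\le1$ and $\|w\|=\Pur(\rho,\rho')$. Apply $\sqrt{G}$ and take norms.
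\end{proof}

\begin{fact}[Three tests on one state]
\label{fact:three}
Let $\ket{\Phi}$ be a unit vector. For $i=1,2,3$, let $G_i$ be a test and
$\delta_i\ge0$ a number with $\bra{\Phi}(\id-G_i)\ket{\Phi}\le\delta_i^2$. Then
\[
1-|\bra{\Phi}G_1G_2G_3\ket{\Phi}|^2\le2(\delta_1+\delta_2+\delta_3)^2 .
\]
\end{fact}
\begin{proof}
Put $g_i:=\id-G_i$ and $z:=\bra{\Phi}G_1G_2G_3\ket{\Phi}$. Since
$g_i^2\preceq g_i$, we have $\|g_i\ket{\Phi}\|\le\delta_i$. The expansion
\[
\id-G_1G_2G_3=g_1+g_2+g_3-g_1g_2-g_2g_3-g_1G_2g_3
\]
and the Cauchy--Schwarz inequality give $|1-z|\le(\delta_1+\delta_2+\delta_3)^2$.
Finally, $1-|z|^2\le2|1-z|$.
\end{proof}

\section{The achievability bound}
\label{sec:main}

{\bf The task:} The input is a known pure state $\ket{\Phi}_{RABC}$, with $AC$ held
by Alice and $B$ by Bob. They may also share any entangled state that is
independent of the input. Alice applies a channel and sends Bob a register of $q$
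qubits, and Bob applies a channel. At the end Alice holds $A$ and Bob holds $BC$.
The \textit{error} is the purified distance between $\Phi$ and the final state of
$RABC$.

\begin{theorem}[Achievability bound, {\cite[Theorem 1]{AJW18}}]
\label{thm:main}
Let $\eps_1,\eps_2\in(0,1)$ with $3\eps_1+6\eps_2\le1$. For $Z\in\{A,B\}$, define
\begin{align*}
Q_Z:=\inf_{\sigma_C}\frac12\Big(
&\inf_{\Phi'\in\ball{\eps_1}{\Phi_{RZC}}}
\dmax{\Phi'_{RZC}}{\Phi'_{RZ}\otimes\sigma_C}\\
&-\sup_{\Phi''\in\ball{\eps_2}{\Phi_{ZC}}}
\dheps{\Phi''_{ZC}}{\Phi''_{Z}\otimes\sigma_C}{\eps_2^2}\Big)
+\log\frac{1}{\eps_1\eps_2}.
\end{align*}
The state $\ket{\Phi}_{RABC}$ can be redistributed by an entanglement-assisted
one-way protocol that sends at most $\min\{Q_A,Q_B\}$ qubits and has error at most
$3\eps_1+6\eps_2$.
\end{theorem}

\noindent\textit{Outline of the proof:} The parties share $n$ copies of a
purification of $\sigma_C$. The max-relative entropy gives Alice an operator that
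teleports $C$ through one pair, with small probability and with no correction on
Bob's side. She tries it weakly on the pairs $n,n-1,\ldots$ until it succeeds, say
at $j$, and announces the block containing $j$. Bob runs the hypothesis test
upwards from the start of that block until it accepts. If he also stops at $j$, the
pairs have been used as follows:
\[
\underbrace{1,\ \ldots,\ j-m_j-1}_{\text{untouched}},\quad
\underbrace{j-m_j,\ \ldots,\ j-1}_{\text{rejected by Bob}},\quad
j,\quad
\underbrace{j+1,\ \ldots,\ n}_{\text{rejected by Alice}} .
\]
We compute the amplitude for this to happen with every pair other than $j$ left in
its initial state. It is a product of three tests on $ABC$, each of which $\Phi$
passes with high probability.

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are four steps. Two short claims are proved in Section~\ref{sec:claims}.

\medskip
\noindent{\bf 1. Reduction to one overlap:} A \textit{$q$-qubit scheme} consists of
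unit vectors $\ket{\theta}_{S_AS_B}$, $\ket{\theta'}_{S'_AS'_B}$ and contractions
\[
E:ACS_A\to AS'_AM,\qquad D:BS_BM\to BCS'_B,\qquad |M|=2^q .
\]
To it we associate the operator $W:=\bra{\theta'}DE\ket{\theta}$ on $ABC$.

Every contraction is a Kraus operator of some channel. So a scheme gives a
protocol: share $\theta$, apply such a channel for $E$, send $M$, apply such a
channel for $D$, and discard $S'_AS'_B$. The output is $W\Phi W^\dagger$ plus
positive semi-definite terms, and its fidelity with $\Phi$ is therefore at least
$|\bra{\Phi}W\ket{\Phi}|$. We will find a scheme with
\begin{equation}
\label{eq:goal}
q\le Q_B\qquad\text{and}\qquad
\sqrt{1-|\bra{\Phi}W\ket{\Phi}|^2}\le\sqrt6\,\eps_1+4\sqrt2\,\eps_2
\le3\eps_1+6\eps_2 .
\end{equation}
This also settles $Q_A$. With the roles of the parties exchanged, it gives a scheme
that moves $C$ from Bob to Alice with $q\le Q_A$. Take the adjoints of its two
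contractions and interchange $\theta$ and $\theta'$. The result is a $q$-qubit
scheme from Alice to Bob, whose operator is $W^\dagger$.

We may assume that $|A|\ge|RBC|$. Indeed, an isometry $V$ on $A$ does not change
$Q_B$, and a scheme for $V\ket{\Phi}$ becomes one for $\ket{\Phi}$, with the same
overlap, when $E$ is replaced by $V^\dagger EV$.

\medskip
\noindent{\bf 2. States, tests and parameters:} Choose $\sigma_C$,
$\Phi'\in\ball{\eps_1}{\Phi_{RBC}}$, $\Phi''\in\ball{\eps_2}{\Phi_{BC}}$, a test
$\Pi_{BC}$ and numbers $\lambda\ge1$, $\beta>0$ such that
\begin{equation}
\label{eq:choices}
\Phi'_{RBC}\preceq\lambda\,\Phi'_{RB}\otimes\sigma_C,\qquad
\Tr(\Pi\Phi''_{BC})\ge1-\eps_2^2,\qquad
\Tr\big(\Pi(\Phi''_B\otimes\sigma_C)\big)\le\beta .
\end{equation}
By definition, $Q_B$ is the infimum of
$Q:=\frac12\log\frac{\lambda\beta}{\eps_1^2\eps_2^2}$ over these choices. Put
\[
q:=\lfloor Q\rfloor,\qquad b:=\lceil\eps_2^2/\beta\rceil,\qquad
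n:=\lceil\lambda/(4\eps_1^2)\rceil .
\]
Claim~\ref{claim:positive} shows that $Q\ge1$ for every choice. We fix a choice
with $Q<\lfloor Q_B\rfloor+1$, so that $1\le q\le Q_B$. Since
$4^{Q-1}b\ge\lambda/(4\eps_1^2)$, we have $4^qb\ge n$.

By Fact~\ref{fact:uhlmann}, $\Phi'$ has a purification $\ket{\psi}_{RABC}$ with
$|\langle\psi|\Phi\rangle|^2\ge1-\eps_1^2$. Let $\Lambda_{AC}$ be the projector
onto $\supp(\psi_{AC})$, and let $\ket{\sigma}_{LC'}$ purify a copy of $\sigma_C$.
Claim~\ref{claim:X} provides an operator $X:ACL\to A$ with
\begin{equation}
\label{eq:X}
X^\dagger X\preceq\lambda\,\id,\qquad X\ket{\sigma}_{LC'}=\Lambda .
\end{equation}
The second relation is between maps $AC\to AC'$, with $C'$ identified with $C$. It
implies that $\bra{\sigma}X^\dagger X\ket{\sigma}=\Lambda$.

Define the test $T_B:=\bra{\sigma}\Pi_{BC'}\ket{\sigma}$, which satisfies
$\Tr(T\Phi''_B)\le\beta$. For all integers $0\le m<b$,
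\begin{equation}
\label{eq:tests}
\bra{\Phi}(\id-\Lambda)\ket{\Phi}\le\eps_1^2,\qquad
\bra{\Phi}(\id-\Pi)\ket{\Phi}\le4\eps_2^2,\qquad
\bra{\Phi}\big(\id-(\id-T)^m\big)\ket{\Phi}\le4\eps_2^2 .
\end{equation}
The first bound holds because $\Lambda\ket{\psi}=\ket{\psi}$. For the other two,
the expectation in $\Phi''_{BC}$ is at most $\eps_2^2$, by
Equation~\ref{eq:choices} and by Bernoulli's inequality
$\id-(\id-T)^m\preceq mT$ respectively. Fact~\ref{fact:close} then gives the bounds
for $\Phi$.

\medskip
\noindent{\bf 3. Construction of the protocol:} Take $n$ pairs
$\ket{\sigma}_{L_jC_j}$, with $L_j$ held by Alice and $C_j$ by Bob. Write $X_j$ for
$X$ acting on $ACL_j$ and $\Pi_j$ for $\Pi$ acting on $BC_j$. Pair $j$ belongs to
block $\ell_j:=\lceil j/b\rceil\le4^q$, where it is preceded by
$m_j:=(j-1)\bmod b$ other pairs.

Alice's operators for accepting and rejecting pair $j$ are
\[
Y_j:=\frac{\sqrt{2j-1}}{a_j}\,X_j,\qquad
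N_j:=\id-\frac{X_j^\dagger X_j}{a_j},\qquad
\text{where }\ a_j:=j+\frac{\lambda-1}{2}.
\]
Bob's are $\Pi_j$ and $\id-\Pi_j$. Both choices are valid, since
\begin{equation}
\label{eq:valid}
Y_j^\dagger Y_j+N_j^2
=\id-\frac{X_j^\dagger X_j\,(\lambda\id-X_j^\dagger X_j)}{a_j^2}\preceq\id,
\qquad
\Pi_j^2+(\id-\Pi_j)^2\preceq\id .
\end{equation}
The operators for stopping at pair $j$ are
\[
E_j:=Y_jN_{j+1}\cdots N_n,\qquad
D_j:=\Pi_j(\id-\Pi_{j-1})\cdots(\id-\Pi_{j-m_j}).
\]
Applying Equation~\ref{eq:valid} one pair at a time gives
$\sum_jE_j^\dagger E_j\preceq\id$, and
$\sum_{j:\ell_j=\ell}D_j^\dagger D_j\preceq\id$ for each block $\ell$. After
stopping at $j$, Bob renames $C_j$ as $C$, and each party renumbers their remaining
$n-1$ halves in order. We absorb these renamings into $E_j$ and $D_j$.

The block is sent by coherent superdense coding (Fact~\ref{fact:dense}; compare
\cite{Har04}), with $M$ initially held by Alice and $M'$ by Bob. The scheme is
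\begin{align*}
E&:=\sum_{j=1}^n\ket{j}_J\otimes E_j\otimes U_{\ell_j},
&\ket{\theta}&:=\ket{\sigma}^{\otimes n}\otimes\ket{\omega}_{MM'},\\
D&:=\sum_{j=1}^n\ket{j}_{J'}\otimes D_j\otimes\bra{\omega_{\ell_j}},
&\ket{\theta'}&:=\ket{\sigma}^{\otimes(n-1)}\otimes
\sum_{j=1}^n\frac{\sqrt{2j-1}}{n}\ket{j}_J\ket{j}_{J'} .
\end{align*}
The maps $E$ and $D$ are contractions by the two inequalities just noted and the
orthonormality of the $\ket{\omega_\ell}$. The vector $\ket{\theta'}$ has unit norm
because $1+3+\cdots+(2n-1)=n^2$.

\medskip
\noindent{\bf 4. Analysis of the protocol:} From the definitions,
\[
W=\sum_{j=1}^n\frac{\sqrt{2j-1}}{n}\;
\bra{\sigma}^{\otimes(n-1)}D_jE_j\ket{\sigma}^{\otimes n}.
\]
Each pair $i\ne j$ occurs in at most one factor of $D_jE_j$, so we can take its
expectation in $\ket{\sigma}$ inside that factor. This turns $N_i$ into
$\id-\Lambda/a_i$ and $\id-\Pi_i$ into $\id-T$. At pair $j$ we use
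$X_j\ket{\sigma}=\Lambda$. Hence
\[
\bra{\sigma}^{\otimes(n-1)}D_jE_j\ket{\sigma}^{\otimes n}
=\frac{\sqrt{2j-1}}{a_j}\;\Pi\,(\id-T)^{m_j}\,\Lambda
\prod_{i=j+1}^{n}\Big(\id-\frac{\Lambda}{a_i}\Big).
\]
Since $\Lambda(\id-\Lambda/a_i)=(a_{i-1}/a_i)\Lambda$, the product telescopes to
the scalar $a_j/a_n$. Summing over $j$, we obtain
\begin{equation}
\label{eq:W}
\boxed{\;W=\Pi\cdot G\cdot\gamma\Lambda,\qquad\text{where }\
G:=\sum_{j=1}^n\frac{2j-1}{n^2}(\id-T)^{m_j},\quad
\gamma:=\frac{2n}{2n+\lambda-1}.\;}
\end{equation}
The operator $G$ is a convex combination of the tests $(\id-T)^m$ with $m<b$. Also,
$\id-\gamma\Lambda\preceq(1-\gamma)\id+(\id-\Lambda)$ and
$0\le1-\gamma\le\lambda/(2n)\le2\eps_1^2$. By Equation~\ref{eq:tests},
Fact~\ref{fact:three} applies to the tests $\Pi$, $G$, $\gamma\Lambda$ with
$\delta_1=\delta_2=2\eps_2$ and $\delta_3=\sqrt3\,\eps_1$. This gives
Equation~\ref{eq:goal}.
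\end{proof}

\subsection{The two claims}
\label{sec:claims}

The first claim is an instance of Douglas's factorisation lemma \cite{Dou66}. A
step of this kind also underlies the rejection sampling of \cite{JRS05}.

\begin{claim}
\label{claim:X}
Let $\ket{\psi}_{RABC}$ satisfy
$\psi_{RBC}\preceq\lambda\,\psi_{RB}\otimes\sigma_C$, and let $\Lambda$ project
onto $\supp(\psi_{AC})$. Then some operator $X:ACL\to A$ satisfies
Equation~\ref{eq:X}.
\end{claim}
\begin{proof}
Let $\ket{u}:=\ket{\psi}_{RABC}\ket{\sigma}_{LC'}$ and
$\ket{v}:=\ket{\psi}_{RABC'}$. For a vector $\ket{s}$ on $RBC'$, consider the
vectors $u_s:=\langle s|u\rangle$ on $ACL$ and $v_s:=\langle s|v\rangle$ on $A$.
The hypothesis says that $\|v_s\|^2\le\lambda\|u_s\|^2$ for all $s$. So
$u_s\mapsto v_s$ is a well-defined linear map of norm at most $\sqrt\lambda$. Let
$X$ be its extension by zero on the orthogonal complement of the $u_s$. Then
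$X\ket{u}=\ket{v}$.

Applying an arbitrary bra on $RB$ to this equality shows that
$X\ket{y}_{AC}\ket{\sigma}=\ket{y}_{AC'}$ for all $\ket{y}\in\supp(\psi_{AC})$.
Since $\Lambda u_s=u_s$ for all $s$, we also have $X=X\Lambda$, so
$X\ket{y}\ket{\sigma}=0$ for $\ket{y}$ orthogonal to that support.
\end{proof}

The second claim only checks that the promised number of qubits is not negative.
It uses Equations~\ref{eq:X} and~\ref{eq:tests}, which hold for every choice in
Equation~\ref{eq:choices} and do not involve $q$.

\begin{claim}
\label{claim:positive}
Every choice in Equation~\ref{eq:choices} has
$\lambda\beta\ge4\eps_1^2\eps_2^2$, that is, $Q\ge1$.
\end{claim}
\begin{proof}
Let $H:=(\id-T)^{b-1}$. By Equation~\ref{eq:tests}, the tests $\Lambda$, $H$ and
$\Pi$ move $\ket{\Phi}$ by at most $\eps_1$, $2\eps_2$ and $2\eps_2$ in norm. Thus
$\|\Pi H\Lambda\ket{\Phi}\|\ge1-\eps_1-4\eps_2\ge2\eps_1$. On the other hand,
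$\Pi H\Lambda=X\,\Pi_{BC'}H\ket{\sigma}$ by Equation~\ref{eq:X}. Using
$\Pi^2\preceq\Pi$, and $x(1-x)^{b-1}\le1/b$ for $x\in[0,1]$, we get
\[
4\eps_1^2\le\|\Pi H\Lambda\|^2\le\lambda\|HTH\|\le\frac{\lambda}{b}
\le\frac{\lambda\beta}{\eps_2^2}.\qedhere
\]
\end{proof}

\section{Comparison with previous work}
\label{sec:compare}

\subsection{The proofs}

On Alice's side, \cite{AJW18} relies on the convex-split lemma, which is proved in
\cite{ADJ17} by relative entropy estimates. The shortest replacement we know is
Gour's identity for the collision divergence \cite{Gour25a}. It is turned into a
fidelity bound by the ordering of the R\'enyi divergences, and then into an encoder
by Uhlmann's theorem. Here that chain is replaced by Claim~\ref{claim:X}, the
quadratic identity in Equation~\ref{eq:valid}, and the relation
$1-1/a_i=a_{i-1}/a_i$.

On Bob's side, one previously bounded the probability of a wrong outcome. The tools
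for this are the Hayashi--Nagaoka inequality \cite{HN03}, a quantum union bound
\cite{KMW19}, a trace inequality for the pretty good measurement \cite{Cheng23},
or data processing for the collision divergence \cite{Gour25b}. A further lemma in
\cite{AJW18} shows that the measurement can be made coherently with little
disturbance. We work with the coherent amplitude from the start and need only
Bernoulli's inequality. No intermediate state between the two parties' steps has
to be approximated.

The works \cite{ABJNT21,Gour25b} prove refined bounds in terms of other
quantities. We make no claim to recover those refinements.

\subsection{The shared entanglement}

For the bound $Q_B$, the resource is of the same kind as in \cite{AJW18}:
independent purifications of $\sigma_C$, and EPR pairs for superdense coding. We
use $\lceil\lambda/(4\eps_1^2)\rceil$ purifications where \cite{AJW18} uses
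$\lceil\lambda/\eps_1^2\rceil$. The index registers $JJ'$ end up close to a state
with Schmidt weights $(2j-1)/n^2$, in place of uniform weights. Since these
registers are discarded, we are free to choose the weights that suit the
computation.

\section{Conclusion}

The achievability bound of \cite{AJW18} follows from one exact amplitude
computation for two scans that run towards each other. It would be interesting to
know whether the same device simplifies the multi-party protocols that combine
convex splitting with position-based decoding. The proof does not bear on whether
the bound is optimal.

\end{document}
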